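\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\renewcommand{\P}{\mathbb P}

\title{A local proof that supercritical self-avoiding walks\\ are space-filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A lattice walk is \emph{self-avoiding} if it never returns to a site. Such walks have served as a model of long polymers since the work of Flory \cite{Flory}; the book \cite{MS} covers the classical theory.

Fix $d\ge2$. The number $c_n$ of self-avoiding walks on $\Z^d$ that start at the origin and make $n$ steps is submultiplicative. Hence $c_n^{1/n}$ has a limit $\mu$, the \emph{connective constant}. All we shall use about $\mu$ is that $\sum_n c_ns^n$ diverges for $s>1/\mu$.

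We work in the setting of Lawler, Schramm and Werner \cite{LSW}. Take a bounded domain $\Omega\subset\R^d$ and two distinct points $a,b\in\partial\Omega$. Write $\Omega_\delta$ for the largest component of $\Omega\cap\delta\Z^d$, and $a_\delta,b_\delta$ for its sites nearest to $a,b$. Given $x>0$, choose a self-avoiding walk $\gamma_\delta$ from $a_\delta$ to $b_\delta$ in $\Omega_\delta$ according to
\[
\P_{(\Omega_\delta,a_\delta,b_\delta,x)}(\gamma)=\frac{x^{|\gamma|}}{Z},
\]
where $|\gamma|$ counts the steps of $\gamma$ and $Z$ makes the total mass one. There are three regimes as $\delta\to0$.

\paragraph{When $x<1/\mu$:} length is penalized, and the walk is expected to follow a shortest route from $a$ to $b$. See \cite{Ioffe} for the walk in the whole lattice.

\paragraph{When $x=1/\mu$:} a random limit is expected. In the plane it is conjectured to be $\mathrm{SLE}_{8/3}$ \cite{LSW}.

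\paragraph{When $x>1/\mu$:} the walk is dense. For walks crossing a cube, the mean length is of the order of the volume \cite{MadSquare}, and the conjectured planar limit is $\mathrm{SLE}_8$ \cite{Smirnov}. Duminil-Copin, Kozma and Yadin \cite{DKY} showed that the walk fills the domain up to holes of logarithmic size.

\medskip
We give a simpler proof of their result. Let $\Gamma_\delta^\xi$ consist of the sites whose graph distance to $\gamma_\delta$ is less than $\xi$. A \emph{$\xi$-hole} is a component of the complement of $\Gamma_\delta^\xi$ in the discrete domain.

\begin{theorem}[{\cite[Theorem 1]{DKY}}]\label{thm:disk}
Let $a\ne b$ be boundary points of the unit ball $\mathbb D\subset\R^d$, and let $x>1/\mu$. There are $\xi,c>0$, depending only on $x$ and $d$, such that as $\delta\to0$,
\[
\P_{(\mathbb D_\delta,a_\delta,b_\delta,x)}\big[\text{some $\xi$-hole has more than $c\log(1/\delta)$ sites}\big]\to0 .
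\]
\end{theorem}

A general domain may have passages too narrow for the walk to go in and come back. As in \cite{DKY}, we therefore replace $\Omega$ by its Euclidean $\xi\delta$-neighbourhood $\Omega+B(\xi\delta)$.

\begin{theorem}[{\cite[Theorem 2]{DKY}}]\label{thm:expand}
Let $a\ne b$ be boundary points of a bounded domain $\Omega\subset\R^d$, and let $x>1/\mu$. There are $\xi,c>0$, depending only on $x$ and $d$, such that as $\delta\to0$,
\[
\P_{((\Omega+B(\xi\delta))_\delta,a_\delta,b_\delta,x)}\big[\text{some $\xi$-hole has more than $c\log(1/\delta)$ sites}\big]\to0 .
\]
\end{theorem}

The proof in \cite{DKY}, later adapted to interacting polygons in \cite{BST}, fills an entire hole at once. It starts from the Hammersley--Welsh bound and unfolds bridges a second time, using the Hardy--Ramanujan estimate, to obtain walks that cross a square from corner to corner. These are assembled into polygons touching all four sides of a box. The polygons are glued over a connected family of boxes, and the result is linked to the walk. The argument is written for $d=2$, with an outline for $d\ge3$.

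We keep the comparison of energy and entropy from \cite{DKY}, and its final Peierls sum, but we never fill a hole. Suppose that the walk is far from a site $y$. Move a ball of radius $r$ away from $y$, along a route fixed in advance, until it touches the walk. Then let the walk make one thin hairpin into the ball. Summing over hairpins gains a factor exponential in $r$. On the other hand, \emph{the same search, run on the new walk, stops next to the hairpin}, so the number of ways to undo the change is polynomial in $r$. This one local move gives both theorems. It needs no unfolding, integer partitions or gluing of polygons, and it is the same in every dimension. The proof below uses no outside result.

Several ingredients are classical. Lemma~\ref{lem:bridge} is proved by the decomposition of Hammersley and Welsh \cite{HW}, in the generating function form of \cite[Section 3.1]{MS}; Hutchcroft \cite{Hut} also uses this form to avoid partitions. Chaining reflected bridges is a standard way to confine a walk (see \cite{HWh} and \cite[Section 8.2]{MS}). Counting local modifications in both directions goes back at least to Kesten \cite{Kesten}. Lemma~\ref{lem:detour} plays the role of the link in \cite{DKY} and of the planar joining procedure of Madras \cite{MadJoin}.

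\section{Self-avoiding hairpins in a cone}

From now on the lattice is $\Z^d$, with basis $e_1,\dots,e_d$, and $x>1/\mu$ is fixed. The \emph{weight} of a set of walks is the sum of $x^{|\gamma|}$ over the set. Norms and distances are $\ell^1$ unless stated otherwise. The \emph{height} of a site is its first coordinate. Consider the cone
\[
C_m=\{(t,y)\in\Z\times\Z^{d-1}:\ |y|<t\le m\}.
\]
A \emph{hairpin} in $C_m$ is a self-avoiding walk in $C_m$ from $e_1$ to $2e_1+e_2$.

\begin{proposition}\label{prop:hairpin}
There is $\alpha>0$ such that, for all large $m$, the hairpins in $C_m$ have weight at least $e^{\alpha m}$.
\end{proposition}

A \emph{half-space walk} is a self-avoiding walk from $0$ whose other sites all have positive height. A \emph{bridge} is a half-space walk with at least one step that ends at its maximal height. A concatenation of bridges is again a bridge.

\begin{lemma}\label{lem:bridge}
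For some $n\ge1$ and $v\in\Z^d$, the $n$-step bridges ending at $v$ have weight greater than $1$.
\end{lemma}

\begin{proof}
Suppose not, and take $1/\mu<s<x$. Let $B_k$ be the sum of $s^{|\gamma|}$ over bridges ending at height $k$. Then
\[
\sum_{k\ge1}B_k\le\sum_{n\ge1}(2n+1)^d(s/x)^n<\infty .
\]
Let $H_k$ be the sum of $s^{|\gamma|}$ over half-space walks of maximal height at most $k$, so that $H_0=1$. Cut a half-space walk of maximal height $k\ge1$ at its last visit to that height. The first part is a bridge. Up to translation and reflection, the second is a half-space walk of maximal height less than $k$. Thus $H_k\le(1+B_k)H_{k-1}$, and $H=\sup_kH_k$ is finite.

Now cut an arbitrary self-avoiding walk at its last visit to its minimal height. Up to translation, the second part is a half-space walk. So is the first part, once it is reversed and preceded by a step $e_1$. Hence $\sum_nc_ns^n\le H^2/s<\infty$, which contradicts $s>1/\mu$.
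\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hairpin}]
Take $n$ and $v=(h,y)$ from the lemma, and let $\theta>1$ be the corresponding weight. By symmetry, the $n$-step bridges ending at $(h,-y)$ also have weight $\theta$. A \emph{strand} is a concatenation of $2k$ bridges taken alternately from the first and the second family. It is a bridge from $0$ to $2khe_1$ that stays within distance $n$ of the first axis. The strands have weight $\theta^{2k}$.

Put $T=5n+2kh$, with $k$ maximal subject to $T+1\le m$. Given two strands, form the walk
\begin{multline*}
e_1\to5ne_1\rightsquigarrow Te_1\to(T+1)e_1\to(T+1)e_1+3ne_2\\
\to Te_1+3ne_2\rightsquigarrow5ne_1+3ne_2\to5ne_1+e_2\to2e_1+e_2 .
\end{multline*}
Here $\to$ is a straight segment and $\rightsquigarrow$ is a translated strand, the second one run backwards. The two strands are disjoint, because their axes are $3n$ apart. Their inner sites have heights in $(5n,T]$, so they meet the segments only at the junctions. Every site lies in $C_m$, and we have built a hairpin. The segments have $16n-2$ steps in all, so these hairpins have weight $x^{16n-2}\theta^{4k}$. Since $n$ is fixed and $k$ grows linearly with $m$, the proposition follows.
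\end{proof}

\section{Proof of the main results}

We first state a bound on holes in a general finite set and deduce the two theorems from it. We then prove the central estimate, Proposition~\ref{prop:main}, from which the bound follows by a Peierls argument. Throughout, $r$ is an integer that is large in terms of $x$ and $d$ only.

Let $G\subset\Z^d$ be finite and connected, and let $a\ne b$ be sites of $G$. Write $\P$ for the law of the walk from $a$ to $b$ in $G$, and $Z$ for its normalizing constant. Put $\Lambda_r(z)=\{y\in\Z^d:|y-z|\le r\}$. A walk \emph{covers} $z$ if it meets $\Lambda_r(z)$. A \emph{core} is a connected set $U\subset\Z^d$ such that
\[
\Lambda_r(z)\subset G\setminus\{a,b\}\qquad\text{for all }z\in U .
\]
Given a core, let $\M$ be the set of self-avoiding walks from $a$ to $b$ in $G$ that cover at least one of its sites.

\begin{theorem}\label{thm:core}
For every large $r$ there is $\Delta=\Delta(r,d)$ with the following property. Put $\xi=6dr$, and suppose that every site of $G$ is within graph distance $5dr$ of a core $U$. Then, for all $\lambda>0$,
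\[
\P\big[\gamma\in\M\text{ and some $\xi$-hole has more than $\lambda$ sites}\big]\le|G|\,e^{-\lambda/\Delta}.
\]
\end{theorem}

To find cores we need two elementary facts. For a connected set $A\subset\R^d$, let $A^s$ be the set of sites at Euclidean distance less than $s$ from $A$.
\begin{itemize}
\item If $s\ge r$, then $A^s$ is connected. Indeed, each site of a Euclidean ball is joined inside the ball to a site nearest to the centre, and balls of radius $s$ with nearby centres share a site.
\item If $s\ge3r$, each site of $A^s$ can reach $A^{s-2r}$ in at most $4dr$ steps inside $A^s$. Indeed, let a site be at Euclidean distance $t\ge\sqrt d$ from $p\in A$. After one step towards $p$ in the coordinate where they differ most, the squared distance is at most $t^2-2t/\sqrt d+1\le(t-\frac1{2d})^2$.
\end{itemize}
In the next two proofs we fix $r$, take $\delta$ small, rescale by $R=1/\delta$, and write $a,b$ for the rescaled sites $a_\delta,b_\delta$. In both cases $|G|=O(R^d)$, so the bound of Theorem~\ref{thm:core} tends to $0$ for $\lambda=(d+1)\Delta\log R$. It therefore suffices to find a core as in that theorem with $\P[\M]\to1$.

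\begin{proof}[Proof of Theorem~\ref{thm:disk} given Theorem~\ref{thm:core}]
Here $G=A^R$ with $A=\{0\}$. The sites $a,b$ are within Euclidean distance $2\sqrt d$ of the sphere of radius $R$, so $U=A^{R-2r}$ is a core of the required kind. A walk outside $\M$ uses only the $O(R^{d-1})$ edges of $G\setminus U$. Summing over all sets of such edges gives
\[
\P[\M^c]\le(1+x)^{O(R^{d-1})}/Z .
\]
To bound $Z$, join $a$ and $b$ to $U$ by shortest paths, which are disjoint for large $R$, and join their ends by a shortest path in $U$. This gives a walk $\gamma_0\in\M$ of length $O(R)$. Its $\varepsilon R$-neighbourhood has $O(\varepsilon^{d-1}R^d)$ sites, so for a small fixed $\varepsilon$ it misses a site of $A^{R/2}$. The ball of radius $\varepsilon R/2$ around that site lies in one $\xi$-hole of $\gamma_0$. Theorem~\ref{thm:core} now yields $x^{|\gamma_0|}/Z\le|G|e^{-c'R^d}$ for some $c'>0$. Hence $\P[\M^c]\le e^{O(R^{d-1})-c'R^d}\to0$.
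\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand} given Theorem~\ref{thm:core}]
Here $G=A^\xi$ with $A=R\Omega$. Let $U$ be $A^{\xi-2r}$ with the cubes $a+[-r,r]^d$ and $b+[-r,r]^d$ removed. The sites at $\ell^\infty$ distance $r+1$ from $a$ form a connected shell, and likewise for $b$. Both shells lie in $U$, since $a$ and $b$ are far apart and within Euclidean distance $\sqrt d$ of $A$. A path in $A^{\xi-2r}$ can be diverted along the shells, so $U$ is connected and is a core. Every site of $G$ is within $4dr+r+1\le5dr$ steps of $U$. Finally, every walk from $a$ to $b$ crosses the shells, so $\P[\M]=1$.
\end{proof}

It remains to prove Theorem~\ref{thm:core}. Note that the sites in the next statement need not belong to the same hole.

\begin{proposition}\label{prop:main}
There is $\kappa=\kappa(x,d)>0$ such that the following holds for all large $r$. If $y_1,\dots,y_n$ are sites of a core $U$ at mutual distances greater than $4r$, then
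\[
\P\big[\gamma\in\M\text{ and $\gamma$ covers none of }y_1,\dots,y_n\big]\le e^{-\kappa rn}.
\]
\end{proposition}

We first describe the local move. Take a subwalk of $\gamma$ that has one or two steps and lies in $\Lambda_{r+1}(z)$. Replace it by a longer walk with the same ends and with all its inner sites in $\Lambda_r(z)$. If the result is self-avoiding, we call it a \emph{detour of $\gamma$ at $z$}.

\begin{lemma}\label{lem:detour}
There is $\kappa>0$ such that the following holds for all large $r$. Let $\gamma$ be a self-avoiding walk at distance exactly $r$ from $z$, with both endpoints outside $\Lambda_r(z)$. Then the detours of $\gamma$ at $z$ have weight at least $e^{2\kappa r}x^{|\gamma|}$.
\end{lemma}

\begin{proof}
Take $z=0$, and call a site of the walk \emph{nearest} if it has minimal norm. Each nearest site has two neighbours along the walk, both of norm larger by one.

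\smallskip\noindent\emph{Step 1: Flipping a corner.}
Suppose that $u,w,u'$ are consecutive sites and that $u,u'$ are both nearest. The steps from $w$ to $u$ and from $w$ to $u'$ move two different coordinates towards $0$. So $u+u'-w$ has norm $r-1$ and is not on $\gamma$. Replace $w$ by this site, which becomes the only nearest site. The length is unchanged. Thus, after at most one flip, \emph{no two nearest sites share a neighbour along the walk}. Let $\rho\in\{r-1,r\}$ be the norm of the nearest sites at this stage.

\smallskip\noindent\emph{Step 2: Finding an exposed edge.}
Put $m=\lfloor(r-1)/(2d)\rfloor$, and let $N_k$ be the number of nearest sites of height at most $-k$. A nearest site has a coordinate of absolute value at least $\rho/d\ge2m$, so by lattice symmetry we may assume $N_{2m}\ge1$. We claim that some nearest site $v$ of height at most $-m$ has a neighbour $w$ along the walk such that $w+e_1$ is not on the walk.

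Suppose not, and let $k\ge m$. By Step 1, the sites counted by $N_k$ have $2N_k$ distinct neighbours $w$ along the walk. These have norm $\rho+1$. They also have height at most $-k$, because a step $e_1$ would have lowered the norm. The sites $w+e_1$ then lie on the walk, and have norm $\rho$ and height at most $-(k-1)$. So $N_{k-1}\ge2N_k$. It follows that $2^m\le N_m\le(2r+1)^d$, which is false for large $r$.

\smallskip\noindent\emph{Step 3: Inserting a hairpin.}
Take $v,w$ as in Step 2. We have $w\ne v+e_1$ because $|w|>|v|$, and $w\ne v-e_1$ because $w+e_1$ is not on the walk. By a lattice symmetry fixing $e_1$ we may assume $w=v+e_2$. For $(t,y)\in C_m$,
\[
|v+(t,y)|\le\rho-t+|y|<\rho .
\]
So $v+C_m$ avoids the walk, and it also avoids $w+e_1$, which has norm $\rho$. For any hairpin $\eta$ in $C_m$, we can therefore replace the edge between $v$ and $w$ by
\[
v\ \to\ v+e_1\ \overset{v+\eta}{\rightsquigarrow}\ w+2e_1\ \to\ w+e_1\ \to\ w
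\]
and obtain a self-avoiding walk of length $|\gamma|+|\eta|+2$. If a corner was flipped, the replaced edge is one of its two new edges. So in either case the result is a detour of the original walk. Different hairpins give different detours, and by Proposition~\ref{prop:hairpin} their weight is at least $x^{|\gamma|+2}e^{\alpha m}$. The lemma follows with $\kappa=\alpha/(5d)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Put $L=(6r+3)^{3d}$ and $t=e^{2\kappa r}/(2L)$, so that $t\ge2e^{\kappa r}$ for large $r$. Let $X_j(\gamma)$ be the number of sites among $y_1,\dots,y_j$ that $\gamma$ does not cover, and set
\[
F_j=\sum_{\gamma\in\M}x^{|\gamma|}\,t^{X_j(\gamma)} .
\]
We shall prove that
\begin{equation}\label{eq:rec}
F_j\le F_{j-1}+\tfrac12F_j\qquad(1\le j\le n).
\end{equation}
Then $F_n\le2^nF_0\le2^nZ$, and the probability in question is at most $t^{-n}F_n/Z\le e^{-\kappa rn}$.

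Fix $j$. The walks that cover $y_j$ contribute at most $F_{j-1}$ to $F_j$. Let $\mathcal N$ be the set of the other walks in $\M$. List the sites of $U$, starting with $y_j$, so that each later site is adjacent to an earlier one. For $\gamma\in\M$, let $z(\gamma)$ be the first site in the list that $\gamma$ covers.

Let $\gamma\in\mathcal N$ and $z=z(\gamma)$. The site $z$ is covered and has an uncovered neighbour, so its distance to $\gamma$ is exactly $r$ and Lemma~\ref{lem:detour} applies. Any detour $\gamma'$ of $\gamma$ at $z$ stays in $G$ and covers $z$, so $\gamma'\in\M$. A site covered by $\gamma'$ but not by $\gamma$ lies within distance $2r$ of $z$. This has two consequences:
\begin{itemize}
\item[(i)] $X_j(\gamma)\le X_j(\gamma')+1$, since at most one $y_i$ is that close to $z$;
\item[(ii)] $|z(\gamma')-z|\le2r$, since $z(\gamma')$ is either $z$ or an earlier, newly covered site.
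\end{itemize}
By (ii), the subwalk removed from $\gamma$ lies in $\Lambda_{3r+1}(z(\gamma'))$. It has two or three sites, so for a given $\gamma'$ there are at most $L$ possibilities for it. Putting it back between its two ends recovers $\gamma$. Thus each $\gamma'$ arises from at most $L$ walks $\gamma\in\mathcal N$. With $\gamma'$ running over the detours of $\gamma$ at $z(\gamma)$, Lemma~\ref{lem:detour} and (i) give
\[
\sum_{\gamma\in\mathcal N}x^{|\gamma|}t^{X_j(\gamma)}
\le e^{-2\kappa r}\sum_{\gamma\in\mathcal N}\sum_{\gamma'}x^{|\gamma'|}t^{X_j(\gamma')+1}
\le e^{-2\kappa r}Lt\,F_j=\tfrac12F_j .
\]
This proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Put $D=3\xi$, $\Delta=(2D+1)^d$ and $n=\lceil\lambda/\Delta\rceil$. A \emph{skeleton} is a set of $n$ sites of $G$, at mutual distances at least $D$, which is connected when sites at distance exactly $D$ are joined. Going around a spanning tree visits a skeleton in $2(n-1)$ jumps of length $D$. So there are at most $|G|\Delta^{2n}$ skeletons.

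A $\xi$-hole with more than $\lambda$ sites contains a skeleton. To see this, start from any of its sites. When $j<n$ sites have been chosen, at most $j\Delta<\lambda$ sites are within distance $D$ of them, so some site of the hole is farther away. Being connected, the hole has a site at distance exactly $D$ from the chosen set. Choose that site next.

For each $y\in G$, fix $\pi(y)\in U$ within graph distance $5dr$ of $y$. The images under $\pi$ of the sites of a skeleton are at mutual distances at least $D-10dr>4r$. If $y$ is in a $\xi$-hole, then $\pi(y)$ is not covered: otherwise, since $\Lambda_r(\pi(y))\subset G$, the graph distance from $y$ to the walk would be at most $5dr+r<\xi$. We apply Proposition~\ref{prop:main} to the image of each skeleton. The probability in the theorem is then at most
\[
|G|\big(\Delta^2e^{-\kappa r}\big)^n\le|G|e^{-n}\le|G|e^{-\lambda/\Delta}
\]
for large $r$, because $\Delta$ is polynomial in $r$.
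\end{proof}

\begin{remark}
In the domains of Theorems~\ref{thm:disk} and~\ref{thm:expand}, the proofs give more. For small $\delta$ and every $\lambda>0$, a $\xi$-hole with more than $\lambda$ sites has probability at most $C\delta^{-d}e^{-c\lambda}$. (For the ball, $\P[\M^c]$ is absorbed because we may assume $\lambda\le|G|$.) This is the tail bound of \cite[Theorem 6]{DKY}, the intermediate statement that Theorem~\ref{thm:core} replaces. That statement assumes only that the boxes contained in $\Omega_\delta$ form a connected family. Some further hypothesis, such as our bound on the distance to the core, is needed. For example, the cusp $\{(s,t):0<s<1,\ |t|<s^2\}$ has a connected family of boxes, but its discretization has a dead end one site wide and about $\delta^{-1/2}$ sites long.
\end{remark}

\section{Questions}

The radius $\xi$ that we obtain depends on the bridges found in Lemma~\ref{lem:bridge}, and we have made no attempt to optimize it.

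\begin{problem}
How does the smallest $\xi$ for which Theorem~\ref{thm:disk} holds behave as $x$ decreases to $1/\mu$?
\end{problem}

Proposition~\ref{prop:main} shows that the walk is likely to pass near any given site of the core. It does not compare the local statistics of the walk at different places, and so does not settle the following problem from \cite{DKY}.

\begin{problem}
For $x>1/\mu$ and a smooth domain $\Omega$, does $|\gamma_\delta|/|\Omega_\delta|$ converge in probability to a constant that depends only on $x$ and $d$?
\end{problem}

\begin{thebibliography}{Mad95b}

\bibitem[BST18]{BST}
V.~Betz, H.~Sch\"afer and L.~Taggi, \emph{Interacting self-avoiding polygons}, arXiv:1805.08517.

\bibitem[DKY14]{DKY}
H.~Duminil-Copin, G.~Kozma and A.~Yadin, \emph{Supercritical self-avoiding walks are space-filling}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{50} (2014), no.~2, 315--326, arXiv:1110.3074.

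\bibitem[Flo53]{Flory}
P.~Flory, \emph{Principles of polymer chemistry}, Cornell University Press, 1953.

\bibitem[HW62]{HW}
J.~M. Hammersley and D.~J.~A. Welsh, \emph{Further results on the rate of convergence to the connective constant of the hypercubical lattice}, Quart. J. Math. Oxford Ser. (2) \textbf{13} (1962), 108--110.

\bibitem[HW85]{HWh}
J.~M. Hammersley and S.~G. Whittington, \emph{Self-avoiding walks in wedges}, J. Phys. A \textbf{18} (1985), 101--111.

\bibitem[Hut17]{Hut}
T.~Hutchcroft, \emph{The Hammersley--Welsh bound for self-avoiding walk revisited}, arXiv:1708.09460.

\bibitem[Iof98]{Ioffe}
D.~Ioffe, \emph{Ornstein--Zernike behaviour and analyticity of shapes for self-avoiding walks on $\Z^d$}, Markov Process. Related Fields \textbf{4} (1998), 323--350.

\bibitem[Kes63]{Kesten}
H.~Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. \textbf{4} (1963), 960--969.

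\bibitem[LSW04]{LSW}
G.~F. Lawler, O.~Schramm and W.~Werner, \emph{On the scaling limit of planar self-avoiding walk}, Proc. Sympos. Pure Math., vol.~72, Part 2, Amer. Math. Soc., 2004, pp.~339--364.

\bibitem[Mad95a]{MadSquare}
N.~Madras, \emph{Critical behaviour of self-avoiding walks that cross a square}, J. Phys. A \textbf{28} (1995), 1535--1547.

\bibitem[Mad95b]{MadJoin}
N.~Madras, \emph{A rigorous bound on the critical exponent for the number of lattice trees, animals, and polygons}, J. Stat. Phys. \textbf{78} (1995), 681--699.

\bibitem[MS93]{MS}
N.~Madras and G.~Slade, \emph{The self-avoiding walk}, Birkh\"auser, Boston, 1993.

\bibitem[Smi06]{Smirnov}
S.~Smirnov, \emph{Towards conformal invariance of 2D lattice models}, International Congress of Mathematicians, vol.~II, Eur. Math. Soc., 2006, pp.~1421--1451.

\end{thebibliography}

\end{document}
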